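\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\allowdisplaybreaks

\begin{document}
\title{Global Behavior of Viscous Self-Gravitating Gas Spheres\\ and the Bonnor--Ebert Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spherically symmetric motion of a self-gravitating viscous gas confined by a constant external pressure, without a solid core. The adiabatic exponent lies in the collapsing range $1\le\gamma<\frac43$, and the viscosity is proportional to $\rho^\theta$, with $\frac12<\theta\le1$ and $3\theta\ge2\gamma-1$. For initial data of arbitrary size, we prove that every global classical solution converges to a single stationary solution. It follows that a global solution exists if and only if the external pressure does not exceed the Bonnor--Ebert value. Above this value every solution breaks down, within a time controlled by its initial energy. The main step is a time-averaged bound on the gravitational energy, which rules out collapse in infinite time.\\
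\textbf{Keywords:} Navier--Stokes--Poisson equations; density-dependent viscosity; free boundary; Bonnor--Ebert sphere; blow-up; asymptotic behavior
\end{abstract}

\section{Introduction.}
A viscous barotropic gas occupying a moving domain $\Omega_\tau\subset\mathbb R^3$ obeys
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_\tau\rho+\nabla\cdot(\rho\vec u)=0,\\[2pt]
\partial_\tau(\rho\vec u)+\nabla\cdot(\rho\vec u\otimes\vec u)+\nabla P=\operatorname{div}\mathbb S-\rho\vec f,
\end{array}\right.
\end{equation}
where $\mathbb S=\mu(\nabla\vec u+\nabla\vec u^{\top})+\lambda\operatorname{div}\vec u\,\mathrm{Id}$ and
$$
P=A\rho^\gamma,\qquad \mu=c_1\rho^\theta,\qquad \lambda=c_2\rho^\theta,\qquad A>0.
$$
The boundary moves with the gas and is subject to a constant pressure $P_\infty>0$:
\begin{equation}\label{BC}
(P\,\mathrm{Id}-\mathbb S)\vec n=P_\infty\vec n\quad\text{on }\partial\Omega_\tau .
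\end{equation}
We consider spherically symmetric flows under their own gravity. With $r=|\vec\xi|$, this means $\Omega_\tau=\{r<R(\tau)\}$, $\rho=\rho(r,\tau)$, and
$$
\vec u=u(r,\tau)\frac{\vec\xi}{r},\qquad \vec f=\frac{Gm}{r^2}\frac{\vec\xi}{r},\qquad m=\int_0^r\rho s^2ds,\qquad G>0.
$$
The total mass $M=m(R(\tau),\tau)$ is conserved.

The stationary problem asks for a radius $l>0$ and a positive density $\rho_\infty\in C^1((0,l])$ with
\begin{gather}
(P(\rho_\infty))_r=-\frac{G\rho_\infty m_\infty}{r^2},\qquad m_\infty(r)=\int_0^r\rho_\infty s^2ds,\label{S1}\\
m_\infty(l)=M,\qquad P(\rho_\infty(l))=P_\infty,\qquad \int_0^l\rho_\infty m_\infty r\,dr<\infty .\label{S2}
\end{gather}
The last condition says that the gravitational energy is finite. A solution is called \emph{regular} if $\rho_\infty$ is bounded.

For $\gamma<\frac43$ this problem is solvable only when $P_\infty$ is not too large. Let $\rho_E$ be the Lane--Emden solution of \eqref{S1} with $\rho_E(0)=1$, and let $m_E$ be its mass function. Put
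\begin{equation}\label{Pstar}
\Lambda_\gamma=\sup_r\,G^3A^{-3}m_E^2\rho_E^{4-3\gamma},\qquad
P_*=\left(\frac{\Lambda_\gamma A^{4/\gamma}}{G^3M^2}\right)^{\frac{\gamma}{4-3\gamma}} .
\end{equation}
The number $\Lambda_\gamma$ is finite and depends only on $\gamma$. A stationary solution exists exactly when $P_\infty\le P_*$ (Proposition \ref{P-stat}). For the isothermal gas this threshold was found by Ebert \cite{Ebert} and Bonnor \cite{Bonnor}. It is a standard criterion in the theory of star formation, where a cloud with $P_\infty>P_*$ is expected to collapse. Their argument is hydrostatic. It leaves open the possibility that such a cloud pulsates forever, or contracts for an infinite time. We exclude both possibilities.

In the Lagrangian coordinates $x=m(r,\tau)\in[0,M]$, $t=\tau$, and with $v=1/\rho$, the problem \eqref{NS}--\eqref{BC} becomes
\begin{equation}\label{L}
\left\{\begin{array}{l}
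r_t=u,\qquad r^2r_x=v,\qquad v_t=v\Theta,\\[3pt]
u_t+(r^2\sigma)_x=\dfrac{2v\tilde\sigma}{r}-\dfrac{Gx}{r^2},\\[7pt]
r(0,t)=u(0,t)=0,\qquad \sigma(M,t)=P_\infty .
\end{array}\right.
\end{equation}
Here $\partial_r=\rho r^2\partial_x$, $\Theta=u_r+2u/r$, and the radial and tangential stresses are
$$
\sigma=P-2\mu u_r-\lambda\Theta,\qquad \tilde\sigma=P-2\mu\frac ur-\lambda\Theta .
$$

This is the problem studied by Zhang and Fang \cite{ZF}. In three dimensions they assumed $\gamma>\frac43$, or $\gamma=\frac43$ with small mass. They proved that the stationary solution is then unique and exponentially stable under small perturbations. For $\gamma<\frac43$ they gave a sufficient condition for a stationary solution to exist.

For $\gamma<\frac43$ the energy is unbounded below, so by itself it gives no control of the solution. The virial identity does not suffice either. In three dimensions the kinetic energy enters it with the wrong sign and cannot be absorbed, so a small, rapidly oscillating core might resist gravity. Since the viscosity grows no faster than the density, dense layers of such a core are only weakly damped.

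Our main estimate, Lemma \ref{L-kin}, shows that kinetic energy cannot concentrate at the center on time average. On each dyadic shell we split the gas into a rarefied part, a dense slow part and a fast part, and estimate each by a different multiplier. A localized virial identity then yields a superlinear differential inequality for the time integral of the gravitational energy. This bounds that integral on any unit interval which is not too close to the initial time or the breakdown time. The second difficulty is the limit $t\to\infty$, in which we have no pointwise bounds on the density and no trace estimate at the free boundary. We recover the boundary condition from two opposite inequalities.

Several of our tools are classical. The pressure estimate and the compactness argument for the density follow Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. The multiplier for the fast part is a truncated form of one used by Lions, Perthame and Tadmor \cite{LPT}. Nonlinear functions of the velocity were used for degenerate viscosities by Mellet and Vasseur \cite{MV}. The localization of the virial identity is modeled on \cite{OT}.

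We now review related work. Stabilization under an external pressure in the presence of a solid core was studied by Zlotnik and Ducomet \cite{ZD}. For $\frac43<\gamma<3$, $\mu$ proportional to $\rho$ and $\lambda=0$, Fan, Huang and Lei \cite{FHL} obtained large global classical solutions in a fixed ball.

For $\gamma<\frac43$, instability of viscous stars and the turning point principle are proved in \cite{JT,CLW}. The stability of inviscid stars with positive boundary density is studied in \cite{HM,Lam}. Global weak solutions for restricted classes of data are constructed in \cite{KL,Cao}. Special collapsing solutions of the Euler--Poisson system were found in \cite{GHJ1,GHJ2,GHJS}. Without gravity, imploding viscous flows arise from data in sets of finite codimension \cite{MRRS,CLZ}. We know of no earlier result showing that the loss of equilibria forces all solutions of \eqref{NS}--\eqref{BC} to break down. The corresponding principle for semilinear heat equations is due to Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}. It rests on a comparison principle, which is not available here.

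Our assumptions are as follows.
\begin{description}
\item[(A1)] $1\le\gamma<\frac43$.
\item[(A2)] $c_1>0$, $2c_1+3c_2>0$, $\frac12<\theta\le1$ and $3\theta\ge2\gamma-1$.
\end{description}
The last inequality is automatic if $\gamma\le\frac54$ or $\theta\ge\frac59$. No relation between $c_1$ and $c_2$ is needed beyond positivity of the shear and bulk viscosities. In particular, the Bresch--Desjardins viscosities $c_2=2(\theta-1)c_1$ with $\frac23<\theta\le1$ are included.

\begin{defn}
A \emph{classical solution} on $[0,T)$ is a spherically symmetric solution of \eqref{NS}--\eqref{BC} for which $R$ is positive and $C^1$, $\rho$ is positive, and $\rho$, $\vec u$, their first derivatives and $\nabla^2\vec u$ are continuous on $\{|\vec\xi|\le R(\tau),\ 0\le\tau<T\}$. It is \emph{global} if $T=\infty$.
\end{defn}

Densities are extended by zero outside the gas. The energy is
\begin{gather*}
E=K+\int_0^Me(\rho)\,dx+\frac{P_\infty R^3}{3}-W,\\
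K=\frac12\int_0^Mu^2dx,\qquad W=\int_0^M\frac{Gx}{r}\,dx,
\end{gather*}
where $e=\frac{A}{\gamma-1}\rho^{\gamma-1}$ if $\gamma>1$, and $e=A\log\rho$ if $\gamma=1$. We fix a number $E_0\ge E(0)$. The letters $C,c$ denote positive constants depending only on $E_0$ and on $A,G,M,P_\infty,\gamma,\theta,c_1,c_2$.

\begin{thm}\label{T1}
Assume {\rm(A1)--(A2)}. For every global classical solution there is a solution $(\rho_\infty,l)$ of \eqref{S1}--\eqref{S2} such that, as $t\to\infty$,
\begin{gather}
\|\rho(\cdot,t)-\rho_\infty\|_{L^1(\mathbb R^3)}\to0,\label{conv1}\\
\int_t^{t+1}\Big(\|\rho\vec u(\cdot,s)\|_{L^1(\mathbb R^3)}+|R(s)-l|\Big)ds\to0.\label{conv2}
\end{gather}
The limit is regular, except possibly when $\gamma<\frac65$ and $P_\infty$ takes one particular value. In that case it may be a multiple of $r^{-2/(2-\gamma)}$.
\end{thm}

\begin{thm}\label{T2}
Assume {\rm(A1)--(A2)}. A global classical solution of mass $M$ exists if and only if $P_\infty\le P_*$. If $P_\infty>P_*$, then for every $E_0$ there is $T_*<\infty$, depending only on $E_0$ and the parameters of the problem, such that no classical solution with $E(0)\le E_0$ exists beyond time $T_*$.
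\end{thm}

\begin{rem}
For $\gamma=1$ the classical numerical value is $\Lambda_1\approx17.6$. The physical mass is $4\pi M$, Newton's constant is $G_N=G/4\pi$, and the sound speed is $c_s=\sqrt A$. The condition $P_\infty>P_*$ thus says that the physical mass exceeds the Bonnor--Ebert mass, approximately $1.18\,c_s^4G_N^{-3/2}P_\infty^{-1/2}$. Theorem \ref{T2} imposes no condition on the sign of the energy, the direction of the initial velocity or the shape of the initial density.
\end{rem}

\begin{rem}
Two questions are left open. The proof of Lemma \ref{L-kin} fails for small $\theta$, so constant viscosity is not covered. Also, we prove that the lifespan is finite, but we do not describe the first singularity.
\end{rem}

Section \ref{S-stat} classifies the stationary solutions. Section \ref{S-est} contains the \textit{a priori} estimates. Theorem \ref{T1} is proved in Section \ref{S-asy}, and Theorem \ref{T2} in Section \ref{S-life}.

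\section{The stationary problem}\label{S-stat}
The material in this section is essentially classical. We need it for solutions that may be unbounded at the center, so we give the argument.

Equation \eqref{S1} is invariant under the scaling $\rho(r)\mapsto\varkappa^{2/(2-\gamma)}\rho(\varkappa r)$, $\varkappa>0$. Put $s=\log r$ and $\alpha=\frac{2(\gamma-1)}{2-\gamma}\in[0,1)$, and define
$$
z=r^\alpha h,\quad h=\frac{A\gamma}{\gamma-1}\rho^{\gamma-1}\quad(\gamma>1),
\qquad z=\log(r^2\rho)\quad(\gamma=1).
$$
With $'=d/ds$, equation \eqref{S1} gives
\begin{equation}\label{EF}
z''+(1-2\alpha)z'+\frac{dV}{dz}=0 .
\end{equation}
For $\gamma=1$ the potential is $V=\frac GAe^z-2z$. For $\gamma>1$ it is
$$
V=c_0z^{p+1}-\tfrac12\alpha(1-\alpha)z^2,\qquad z\ge0,\quad p=\frac1{\gamma-1},
$$
with a constant $c_0>0$. In both cases $V$ has a unique minimum point $z_*$, where its second derivative is $2(1-\alpha)$. The function $H=\frac12(z')^2+V(z)$ satisfies
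\begin{equation}\label{H}
H'=-(1-2\alpha)(z')^2,
\end{equation}
and $1-2\alpha>0$ exactly when $\gamma<\frac65$.

\begin{lem}\label{L-class}
A solution of \eqref{S1} on $(0,l]$ with finite gravitational energy is either a rescaling of $\rho_E$, or satisfies $z\equiv z_*$. The second case occurs only for $\gamma<\frac65$.
\end{lem}
\begin{proof}
Since $\rho$ decreases, so does $m/r^3$, and $\rho\le3m/r^3$.

Let $\gamma>1$. From $h_r=-Gm/r^2$ we get $h(r/2)\ge Gm(r)/(8r)$. Hence
$$
m(r)\ge\frac{r^3}{24}\rho(r/2)\ge cr^3\Big(\frac{m(r)}{r}\Big)^p .
$$
As $\alpha=2/(p-1)$, this gives $m\le Cr^{1-\alpha}$ and $\rho\le Cr^{-2-\alpha}$. So $z$ and $z'=\alpha z-Gr^{\alpha-1}m$ are bounded as $s\to-\infty$.

If $\gamma\ne\frac65$, then \eqref{H} shows that $(z,z')$ tends to $(0,0)$ or $(z_*,0)$ as $s\to-\infty$. If $\gamma=\frac65$, then $H$ is constant, and positivity of $z$ forces $H\le0$. In every case, either $(z,z')\to(0,0)$ or $\liminf_{s\to-\infty}z>0$.

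The origin is a saddle point with one unstable branch in $\{z>0\}$, and this branch is the orbit of $\rho_E$. So the first alternative gives a rescaling of $\rho_E$. In the second, $\rho mr\ge cr^{-2\alpha}$ near $r=0$, and finite energy forces $\gamma<\frac65$. Then $H$ is nonincreasing and tends to its minimum as $s\to-\infty$. Hence $z\equiv z_*$.

Let $\gamma=1$. The functions $X=\rho r^3/m\in(0,3]$ and $Y=Gm/(Ar)=2-z'$ satisfy
$$
X'=X(3-X-Y),\qquad Y'=Y(X-1),\qquad (X+Y)'\le\tfrac94-Y.
$$
If $X+Y\ge7$ at some point, this remains true for all smaller $s$. Then $X'\le-4X$ there, which contradicts $X\le3$. Thus $z'$ and $e^z=AXY/G$ are bounded.

If $z$ is bounded below, \eqref{H} gives $z\equiv z_*$ as before. Otherwise the monotone function $H$ tends to $+\infty$, so $z\to-\infty$ as $s\to-\infty$. Now
$$
Y(s)=\frac GA\int_{-\infty}^se^{s_1-s}e^{z(s_1)}ds_1 .
$$
Hence $Y\to0$ and $z'\to2$, and therefore $e^z$ and $Y$ are $O(e^s)$. Since $(\log\rho)'=-Y$, the density is bounded. A bounded solution is determined by its central value, so it is a rescaling of $\rho_E$.
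\end{proof}

\begin{prop}\label{P-stat}
The problem \eqref{S1}--\eqref{S2} has no solution if $P_\infty>P_*$, and has a regular solution if $P_\infty\le P_*$. The set of solutions is at most countable. A solution that is not regular exists only for $\gamma<\frac65$ and one value of $P_\infty$, and it is a multiple of $r^{-2/(2-\gamma)}$.
\end{prop}
\begin{proof}
The quantity $Q=G^3A^{-3}m^2\rho^{4-3\gamma}$ is scale invariant. The conditions \eqref{S2} imply
\begin{equation}\label{Q}
Q(l)=G^3M^2A^{-4/\gamma}P_\infty^{(4-3\gamma)/\gamma}.
\end{equation}
Conversely, suppose that $Q$ takes the value \eqref{Q} at some radius. Exactly one rescaling makes the pressure there equal to $P_\infty$, and the enclosed mass is then $M$. So the regular solutions correspond to the radii at which $Q_E$, the function $Q$ of $\rho_E$, takes the value \eqref{Q}. The function $Q_E$ is positive and analytic, and tends to zero at the center. Its level sets are therefore at most countable.

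We use three classical facts \cite[Chapter IV]{Ch}. If $\gamma>\frac65$, then $\rho_E$ vanishes at a finite radius. If $\gamma=\frac65$, it is positive, has finite mass and tends to zero at infinity. If $\gamma<\frac65$, it is positive and $(z,z')\to(z_*,0)$ as $s\to+\infty$.

In the first two cases $Q_E$ tends to zero at both ends of its interval. In the third case $(z_*,0)$ is a focus of \eqref{EF}, because $(1-2\alpha)^2<8(1-\alpha)$. Since $Q$ is a smooth function of $(z,z')$ with $\partial Q/\partial z'\ne0$ there, $Q_E$ oscillates around its limit. This limit is the constant value of $Q$ on the solution $z\equiv z_*$.

In all cases, therefore, the range of $Q_E$ is $(0,\Lambda_\gamma]$ with $\Lambda_\gamma<\infty$. For $\gamma<\frac65$ this range contains the value of $Q$ on the singular solution. Lemma \ref{L-class} and \eqref{Q} complete the proof.
\end{proof}

\section{\textit{A priori} estimates}\label{S-est}
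In this section we assume (A1)--(A2) and consider a classical solution on $[0,T)$. We write
$$
dV=r^2dr=v\,dx,\qquad |\nabla u|^2=u_r^2+\frac{2u^2}{r^2},
$$
$$
D=\int\rho^\theta|\nabla u|^2dV,\qquad Z=1+W.
$$
Integrals are over the gas, and time derivatives are taken at fixed $x$. Note that
\begin{equation}\label{visc}
|\sigma-P|+|\tilde\sigma-P|\le C\rho^\theta|\nabla u| .
\end{equation}
For any $\varphi$ that is Lipschitz in $r$, the momentum equation in \eqref{L} gives
\begin{equation}\label{mult}
\int\varphi u_t\,dx=\int\Big(\sigma\varphi_r+\frac{2\tilde\sigma\varphi}{r}\Big)dV-\int\frac{Gx}{r^2}\varphi\,dx-P_\infty R^2\varphi|_{x=M}.
\end{equation}
For a locally Lipschitz function $b$, the primitive $B=\int_0^xb(\rho)v\,dx$ satisfies
\begin{equation}\label{B}
B_r=b(\rho)r^2,\qquad B_t=\int_0^x\big(b(\rho)-\rho b'(\rho)\big)\Theta v\,dx .
\end{equation}

\begin{lem}\label{L-en}
For $0\le t<T$,
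\begin{equation}\label{en}
K+R^3+\int(P+\rho^\theta)dV+\int\log_+\rho\,dx+\int_0^tD\,ds\le CZ(t).
\end{equation}
Moreover,
\begin{equation}\label{PW}
3\int P\,dV\le3(\gamma-1)W+C.
\end{equation}
\end{lem}
\begin{proof}
Taking $\varphi=u$ in \eqref{mult}, and using $\Theta^2\le3|\nabla u|^2$, we get
$$
E'=-\int\rho^\theta\big(2c_1|\nabla u|^2+c_2\Theta^2\big)dV\le-cD .
$$
We have $R^3/3=\int v\,dx$ and $e+P_\infty v\ge e_++\frac12P_\infty v-C$. Hence
$$
K+\int e_+dx+\frac{P_\infty R^3}{6}+c\int_0^tD\,ds\le W+C .
$$
Also $\rho^\theta\le1+\rho$ and $\log_+\rho\le Ce_+$. Finally, $\int P\,dV$ equals $(\gamma-1)\int e\,dx$ if $\gamma>1$, and $AM$ if $\gamma=1$. Both claims follow.
\end{proof}

Fix an interval $I=[t_1,t_2]\subset[0,T)$. Denote the time average over $I$ by $\av{\cdot}$, and set
\begin{equation}\label{N}
N=\av Z+\frac{Z(t_1)+Z(t_2)}{t_2-t_1}\ge1 .
\end{equation}
By \eqref{en}, $\av D\le CN$. If a function $F$ satisfies $|F|\le\epsilon Z$ on $I$, then $|\av{F'}|\le\epsilon N$. We use these two facts repeatedly.

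\begin{lem}\label{L-pr}
Let $0<a\le1$, $k\ge1$ and $\beta=\gamma-\theta$. If $\beta>0$, then
\begin{equation}\label{pr1}
\av{\int_{\{r\ge a,\ \rho\ge2k\}}\rho^{\gamma+\beta}dV}\le CN\Big(1+a^{-3}k^{\beta-1}+a^{-2}k^{\beta-\frac{1+\theta}2}\Big).
\end{equation}
In all cases,
\begin{equation}\label{pr2}
\av{\int_{\{r\ge a\}}\rho^{2\gamma-\theta}dV}\le CNa^{-3},
\end{equation}
\begin{equation}\label{pr3}
\av{\int_{\{r\ge a\}}P|\nabla u|\,dV}\le Ca^{-\frac32}N^{\frac12}\av D^{\frac12}.
\end{equation}
\end{lem}
\begin{proof}
Suppose $\beta>0$. By (A1)--(A2), $\beta<1$ and $2\beta-\theta\le1$. Take $b=(\rho^\beta-k^\beta)_+$ in \eqref{B}. Then $b-\rho b'$ vanishes for $\rho<k$ and is at most $\rho^\beta$ in absolute value. Hence $0\le B\le Mk^{\beta-1}$, and
$$
|B_t|\le CD^{\frac12}\Big(\int_{\{\rho\ge k\}}\rho^{2\beta-\theta}dV\Big)^{\frac12}\le CD^{\frac12}k^{\beta-\frac{1+\theta}2}.
$$

Let $\chi(r)$ be the continuous function which is zero for $r\le a/2$, affine on $[a/2,a]$, and equal to $a^2/r^2$ for $r\ge a$. Then $0\le\chi\le1$, $r^2\chi\le a^2$ and $|\chi'|+\chi/r\le C/a$. Put $J=\int r^2\chi Pb\,dV$. The identity \eqref{mult} with $\varphi=\chi B$ reads
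\begin{align*}
J={}&\frac d{dt}\int\chi Bu\,dx-\int\chi B_tu\,dx+\int r^2\chi b\,(P-\sigma)dV\\
&-\int\chi'Bu^2dx-\int B\Big(\sigma\chi'+\frac{2\tilde\sigma\chi}r\Big)dV\\
&+\int\frac{Gx}{r^2}\chi B\,dx+P_\infty R^2(\chi B)|_{x=M}.
\end{align*}
The average of the first term is at most $Ck^{\beta-1}N$. The second term is at most $C(DZ)^{1/2}k^{\beta-(1+\theta)/2}$. Since $\rho^\theta b\le\rho^\gamma$, the third is at most
$$
CD^{\frac12}\Big(\int r^4\chi^2\rho^\theta b^2dV\Big)^{\frac12}\le CaD^{\frac12}J^{\frac12}\le\frac12J+Ca^2D .
$$
By \eqref{visc} and \eqref{en}, each of the last four terms is at most $Ca^{-1}k^{\beta-1}(Z+D)$. Thus
$$
\av J\le CN\Big(a^2+a^{-1}k^{\beta-1}+k^{\beta-\frac{1+\theta}2}\Big).
$$
On $\{r\ge a,\ \rho\ge2k\}$ we have $r^2\chi Pb\ge ca^2\rho^{\gamma+\beta}$. This proves \eqref{pr1}.

Taking $k=1$ gives \eqref{pr2}, because $\rho^{2\gamma-\theta}\le C\rho$ for $\rho\le2$. If $\beta=0$, then $\gamma=\theta=1$ and \eqref{pr2} follows from conservation of mass. The Cauchy--Schwarz inequality gives \eqref{pr3}.
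\end{proof}

Since $\theta>\frac12$, we can fix $\kappa\in(0,\frac14]$ such that
\begin{equation}\label{kappa}
(4+3\kappa)(1-\theta)\le2-\kappa .
\end{equation}

\begin{lem}\label{L-kin}
For $0<\ell\le1$,
\begin{equation}\label{kin}
\av{\int_{\{r\le\ell\}}u^2dx}\le C\ell^\kappa N .
\end{equation}
\end{lem}
\begin{proof}
If $\theta=1$, the integral is at most $\ell^2D$. Let $\theta<1$. It is enough to bound the contribution of the shell $S=\{a\le r\le2a\}$ by $Ca^\kappa N$ for $0<a\le\frac12$, and then to sum over $a=2^{-j}\ell$, $j\ge1$. Put
$$
k=a^{-\frac{2-\kappa}{1-\theta}},\qquad L=a^{-\frac12-\kappa}.
$$
By \eqref{kappa}, $k\ge a^{-4-3\kappa}$.

\emph{The rarefied part.} The dissipation gives directly
\begin{equation}\label{k1}
\int_{S\cap\{\rho\le2k\}}u^2dx\le Ck^{1-\theta}a^2D=Ca^\kappa D .
\end{equation}

\emph{The dense slow part.} Since $dx=\rho\,dV$, \eqref{pr1} implies
$$
\av{\int_{S\cap\{\rho\ge2k\}}dx}\le CN\Big(k^{1+\theta-2\gamma}+a^{-3}k^{-\gamma}+a^{-2}k^{\frac{1-\theta}2-\gamma}\Big).
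$$
Here $k^{1+\theta-2\gamma}\le k^{\theta-1}=a^{2-\kappa}$, $k^{(1-\theta)/2}\le a^{-1}$ and $k^{-\gamma}\le a^{4+3\kappa}$. As $\kappa\le\frac14$, the right side is at most $CNa^{1+3\kappa}$. Therefore
\begin{equation}\label{k2}
\av{\int_{S\cap\{\rho\ge2k,\ |u|\le L\}}u^2dx}\le CL^2a^{1+3\kappa}N=Ca^\kappa N .
\end{equation}

\emph{The fast part.} Let $\psi$ be the odd function with $\psi'(u)=\min\{|u|/L,1\}$. Then $|\psi''|\le1/L$, $u\psi(u)\ge0$, and $u\psi(u)\ge u^2/2$ for $|u|\ge L$. Let $\eta(r)$ be $0$ for $r\le a$, $(r-a)/a$ on $S$, and $1$ for $r\ge2a$. The identity \eqref{mult} with $\varphi=\eta\psi'(u)$ gives
\begin{align*}
\frac1a\int_Su\psi(u)\,dx={}&\frac d{dt}\int\eta\psi(u)\,dx-\int\Big(\sigma\eta'+\frac{2\tilde\sigma\eta}r\Big)\psi'(u)\,dV\\
&-\int\sigma\eta\psi''(u)u_r\,dV+\int\frac{Gx}{r^2}\eta\psi'(u)\,dx\\
&+P_\infty R^2(\eta\psi'(u))|_{x=M}.
\end{align*}
By \eqref{en}, the first and last terms have averages at most $CN$.

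In the second term the pressure gives a nonpositive contribution. The viscous contribution is at most $CD/L$, since $\eta'+\eta/r\le3/r$ and $\psi'(u)\le|u|/L$. By \eqref{visc} and \eqref{pr3}, the third term has average at most $CNa^{-3/2}/L$. The fourth term is at most
$$
\frac CLK^{\frac12}\Big(\int_{\{r\ge a\}}\frac{x^2}{r^4}dx\Big)^{\frac12}\le\frac CLa^{-\frac32}K^{\frac12}W^{\frac12}\le\frac CLa^{-\frac32}Z .
$$
Consequently
\begin{equation}\label{k3}
\av{\int_{S\cap\{|u|\ge L\}}u^2dx}\le CN\big(a+a^{-\frac12}L^{-1}\big)\le Ca^\kappa N .
\end{equation}
The estimates \eqref{k1}--\eqref{k3} prove the lemma.
\end{proof}

\begin{lem}\label{L-vir}
On every interval $I$ we have $\av Z\le CN^{1-\kappa/2}$.
\end{lem}
\begin{proof}
Let $0<\ell\le1$ and $\varphi=\min\{r,\ell^3/r^2\}$. For $r<\ell$ we have $\varphi_r=1$ and $\varphi_r+2\varphi/r=3$. For $r>\ell$ we have $\varphi_r<0$ and $\varphi_r+2\varphi/r=0$. The part of $W$ coming from $\{r>\ell\}$ is at most $GM^2/\ell$. The viscous terms in \eqref{mult} are bounded by
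$$
C\int\rho^\theta|\nabla u|\min\{1,r^{-3}\}dV\le CD^{\frac12}\Big(\int(1+\rho)\min\{1,r^{-6}\}dV\Big)^{\frac12}\le CD^{\frac12}.
$$
The boundary term is negative. Using \eqref{PW}, we obtain
$$
\frac d{dt}\int\varphi u\,dx\le\int_{\{r\le\ell\}}u^2dx-(4-3\gamma)W+CD^{\frac12}+\frac C\ell .
$$
We average over $I$, using $|\int\varphi u\,dx|\le C\ell Z$ and Lemma \ref{L-kin}. This gives
$$
(4-3\gamma)\av W\le C\big(\ell^\kappa N+N^{\frac12}+\ell^{-1}\big).
$$
Since $\gamma<\frac43$, the choice $\ell=N^{-1/2}$ proves the claim.
\end{proof}

\begin{prop}\label{P-univ}
Every classical solution on $[0,T)$, $2<T\le\infty$, satisfies
\begin{equation}\label{univ}
\int_{t-1/2}^{t+1/2}Z\,ds\le C\quad\text{for }1\le t<T-1,\qquad \int_0^{T-2}D\,ds\le C .
\end{equation}
\end{prop}
\begin{proof}
Put $y(s)=\int_{t-s}^{t+s}Z$ for $\frac12\le s\le1$. On $I=[t-s,t+s]$ we have $\av Z\ge y/2$ and $N\le y+y'$. Lemma \ref{L-vir} gives
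$$
y'\ge cy^q-y,\qquad q=(1-\kappa/2)^{-1}>1 .
$$
If $y(\frac12)$ exceeded a sufficiently large constant, $y$ would become infinite before $s=1$. This proves the first bound.

In particular, $Z\le C$ at some point of $[t-\frac12,t+\frac12]$. Applying \eqref{en} at that point and letting $t\uparrow T-1$ gives the second bound.
\end{proof}

\section{Asymptotic behavior}\label{S-asy}
We show that a solution which dissipates little energy during a unit of time is close to a stationary solution. We allow a sequence of different solutions, since this is needed in Section \ref{S-life}.

\begin{prop}\label{P-comp}
Assume {\rm(A1)--(A2)}. Let $(\rho_j,u_j,r_j)$ be classical solutions on $[0,T_j)$ with initial energies at most $E_0$. Suppose that $2\le t_j<T_j-3$ and
$$
\int_{t_j}^{t_j+1}D_j\,dt\to0 .
$$
Translate time so that $t_j=0$. Then there is a solution $(\rho_\infty,l)$ of \eqref{S1}--\eqref{S2} such that, along a subsequence,
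\begin{gather*}
r_j(\cdot,0)\to m_\infty^{-1}\ \text{ in }L^1(0,M),\qquad \rho_j(\cdot,0)\to\rho_\infty\ \text{ in }L^1(dV),\\
\int_0^1\Big(\int_0^M|u_j|\,dx+|R_j-l|\Big)dt\to0 .
\end{gather*}
Here $m_\infty^{-1}$ is the inverse function of $m_\infty$.
\end{prop}
\begin{proof}
We pass to subsequences without comment. Double integrals are over $0\le t\le1$.

By Proposition \ref{P-univ}, $\int_{-1}^2Z_j\,dt\le C$. So there is an interval containing $[0,1]$ on which $N\le C$. Lemmas \ref{L-en} and \ref{L-pr} give, for every $a>0$,
\begin{equation}\label{small}
\iint\rho_j^\theta|\nabla u_j|\,dVdt\to0,\qquad \iint_{\{r\ge a\}}P_j|\nabla u_j|\,dVdt\to0 .
\end{equation}
The densities $\rho_j$ are equi-integrable for $dVdt$, by the bound on $\rho_j\log_+\rho_j$. The pressures $P_j$ are equi-integrable on bounded subsets of $\{r\ge a\}$. This follows from \eqref{pr2} if $\theta<\gamma$, and from $P_j=A\rho_j$ if $\theta=\gamma=1$.

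\emph{Step 1. The motion stops.} For $k\ge2$,
$$
\iint_{\{\rho_j\le k,\ r_j\le k\}}u_j^2\,dxdt\le k^{3-\theta}\int_0^1D_j\,dt\to0 .
$$
By \eqref{en}, the complementary set has $dxdt$-measure at most $C/\log k$, and $u_j$ is bounded in $L^2(dxdt)$. Hence
\begin{equation}\label{u0}
u_j\to0\quad\text{in }L^1(dxdt).
\end{equation}

The functions $r_j(\cdot,t)$ are increasing, and each $r_j$ is bounded by $C$ at some time in $[0,1]$. By Helly's theorem and \eqref{u0}, $r_j(\cdot,t)\to r_\infty$ in $L^1(0,M)$, uniformly in $t$. The limit is bounded, nondecreasing and independent of $t$. Fatou's lemma gives
\begin{equation}\label{fin}
\int_0^M\frac x{r_\infty}\,dx<\infty .
\end{equation}
Put $l=r_\infty(M-)>0$. Then
\begin{equation}\label{Rl}
\liminf_{j\to\infty}\ \min_{0\le t\le1}R_j(t)\ge l .
\end{equation}

The measure $\rho_jdV$ is the image of $dx$ under $r_j$. So it converges weakly, uniformly in $t$, to the image of $dx$ under $r_\infty$. By equi-integrability the limit has the form $\rho_\infty(r)dV$. It has mass $M$, and the largest point of its support is $l$. The mass functions $m_j$ converge uniformly to $m_\infty$.

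\emph{Step 2. Strong convergence of the density.} From now on let $b(\rho)=\rho/(1+\rho)$, and let $B_j$ be the primitive in \eqref{B}. Since $b-\rho b'=b^2$ and $b^4\rho^{-\theta}\le\rho$,
\begin{equation}\label{Bt}
0\le B_j\le M,\qquad |\partial_tB_j|\le CD_j^{1/2}.
\end{equation}
Regard $B_j=\int_0^rb(\rho_j)s^2ds$ as a function of $(r,t)\in[0,\infty)\times[0,1]$. It is locally Lipschitz in $r$, uniformly in $j$ and $t$. Its time derivative at fixed $r$ is bounded by $CD_j^{1/2}+\rho_j|u_j|r^2$, which tends to zero in $L^1_{\rm loc}(drdt)$. Hence $B_j\to\bar B(r)$ locally uniformly, and $b(\rho_j)\rightharpoonup\bar b(r)$, where $\bar B'=\bar br^2$.

Let $\zeta(t)=6t(1-t)$, so that $\int_0^1\zeta\,dt=1$. Denote by $\overline P(r)$ and $\overline{Pb}(r)$ the weak limits in $L^1_{\rm loc}(0,\infty)$ of $\int\zeta P_jdt$ and $\int\zeta P_jb(\rho_j)dt$. Choose $\omega\in C_c^\infty(\mathbb R)$ with $0\le\omega\le1=\omega(0)$, and put $\Omega(u)=\int_0^u\omega$. We use in \eqref{mult} the multiplier
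$$
\varphi=\zeta(t)\vartheta(r_j)g(B_j)\omega(u_j),\qquad \vartheta\in C_c^\infty(0,\infty),\quad g\in C^1(\mathbb R),
$$
and integrate in time. The left side equals
$$
-\iint\Omega(u_j)\big(\zeta'\vartheta g+\zeta\vartheta'u_jg+\zeta\vartheta g'\partial_tB_j\big)dxdt .
$$
It tends to zero by \eqref{u0} and \eqref{Bt}, because $|\Omega(u)|\le\min\{|u|,C\}$.

On the right side, the viscous terms and the term containing $\omega'(u_j)\partial_ru_j$ tend to zero, by \eqref{small} and $\int D_jdt\to0$. In the remaining interior terms we may replace $\omega(u_j)$ by $1$. Indeed, on $\{\rho_j\le k\}$ we have $P_jdV\le Ak^{\gamma-1}dx$ and can use \eqref{u0}, while the set $\{\rho_j>k\}$ is handled by equi-integrability.

For the boundary term, let $\nu_j$ be the image of the measure
$$
P_\infty R_j(t)^2\omega(u_j(M,t))\zeta(t)\,dt
$$
under $t\mapsto R_j(t)$. Let $\nu\ge0$ be a vague limit of $\nu_j$ on $(0,\infty)$. By \eqref{Rl} and $\omega\le1$,
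\begin{equation}\label{nu}
\operatorname{supp}\nu\subset[l,\infty),\qquad \nu(\{l\})\le P_\infty l^2 .
\end{equation}
We arrive at
\begin{equation}\label{lim}
\int_0^\infty\Big\{\big[\overline P\,(r^2\vartheta)'-G\rho_\infty m_\infty\vartheta\big]g(\bar B)+\overline{Pb}\,r^4\vartheta g'(\bar B)\Big\}dr=\int\vartheta g(\bar B)\,d\nu .
\end{equation}

For $g=1$ this says that, in distributions on $(0,\infty)$,
\begin{equation}\label{hyd}
r^2\overline P\,'=-G\rho_\infty m_\infty-\nu .
\end{equation}
Test \eqref{hyd} with the Lipschitz function $\vartheta\bar B$, and compare with \eqref{lim} for $g(B)=B$. This gives $\overline{Pb}=\overline P\,\bar b$ almost everywhere.

Let $\Gamma_{r,t}$ be the Young measure of $\rho_j$, and let $\Gamma_r=\int\zeta\,\Gamma_{r,t}\,dt$. The last identity means that
$$
\int\!\!\int\big(P(y)-P(y')\big)\big(b(y)-b(y')\big)d\Gamma_r(y)\,d\Gamma_r(y')=0\quad\text{for a.e. }r .
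$$
Both $P$ and $b$ are strictly increasing, so $\Gamma_r$ is a Dirac mass. Its mean is $\rho_\infty(r)$. Hence $\rho_j\to\rho_\infty$ locally in measure, $\overline P=P(\rho_\infty)$ and $\bar b=b(\rho_\infty)$.

By \eqref{hyd}, $\rho_\infty$ is nonincreasing. It is therefore positive on $(0,l)$ and zero on $(l,\infty)$, and $r_\infty=m_\infty^{-1}$. Since $\nu$ vanishes on $(0,l)$, the density is $C^1$ there and solves \eqref{S1}. Its gravitational energy is finite by \eqref{fin}. The jump in \eqref{hyd} at $r=l$, together with \eqref{nu}, gives
\begin{equation}\label{upper}
P(\rho_\infty(l-))\le P_\infty .
\end{equation}

\emph{Step 3. The boundary condition.} The cutoff $\omega$ may have discarded part of the external force. To exclude this, we use a multiplier that depends on position only through $B_j$, and so produces no kinetic term.

The function $\bar B$ is strictly increasing on $[0,l]$. Choose a smooth $g$ with $g=0$ on $[0,\bar B(l/3)]$ and $g=1$ on $[\bar B(2l/3),\infty)$. For large $j$ we have $g(B_j)=0$ on $\{r\le l/4\}$, and $g(B_j)=1$ on $\{r\ge3l/4\}$. By \eqref{Rl}, the latter set contains the free boundary.

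Take $\varphi=\zeta g(B_j)$ in \eqref{mult} and integrate in time. The left side is
$$
-\iint u_j\big(\zeta'g+\zeta g'\partial_tB_j\big)dxdt,
$$
which tends to zero by \eqref{u0}, \eqref{Bt} and the $L^2$ bound on $u_j$. The functions $\varphi_r$ and $\varphi/r$ are uniformly bounded, so the viscous terms tend to zero by \eqref{small}. For $k>\max\{l,1\}$, the region $\{r\ge k\}$ contributes at most $C/k$ to the pressure and gravity terms. Step 2 and \eqref{S1} now give
\begin{align*}
P_\infty\lim_{j\to\infty}\int_0^1\zeta R_j^2\,dt
&=\int_0^l\Big[P(\rho_\infty)\big(r^2g(\bar B)\big)'-G\rho_\infty m_\infty g(\bar B)\Big]dr\\
&=l^2P(\rho_\infty(l-)).
\end{align*}
The left side is at least $P_\infty l^2$ by \eqref{Rl}. Together with \eqref{upper}, this proves $P(\rho_\infty(l-))=P_\infty$. So $(\rho_\infty,l)$ solves \eqref{S1}--\eqref{S2}.

It also follows that $\int\zeta|R_j^2-l^2|dt\to0$. As $R_j$ is bounded in $L^3(0,1)$, we conclude that $R_j\to l$ in $L^1(0,1)$.

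\emph{Step 4. Convergence at $t=0$.} The convergences of $\rho_jdV$ in Step 1 and of $B_j$ in Step 2 are uniform in time. Thus, at $t=0$ and for $0\le\vartheta\in C_c^\infty(0,l)$,
$$
\int\vartheta\big[b(\rho_\infty)+b'(\rho_\infty)(\rho_j-\rho_\infty)-b(\rho_j)\big]dV\to0 .
$$
Since $b$ is strictly concave, $\rho_j(\cdot,0)\to\rho_\infty$ in measure on $(0,l)$. The masses are equal, so dominated convergence gives
$$
\int_0^\infty|\rho_j(\cdot,0)-\rho_\infty|\,dV=2\int_0^l\big(\rho_\infty-\rho_j(\cdot,0)\big)_+dV\to0 .
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{P-univ}, a global solution satisfies $\int_0^\infty D\,dt<\infty$. So Proposition \ref{P-comp} applies to every sequence $t_j\to\infty$.

Thus the continuous curve $t\mapsto r(\cdot,t)$ is relatively compact in $L^1(0,M)$, and all its limit points as $t\to\infty$ are stationary solutions. The set of these limit points is nonempty and connected. By Proposition \ref{P-stat} it is at most countable, so it is a single point.

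The stationary solution in Proposition \ref{P-comp} is therefore the same for all sequences $t_j\to\infty$. This proves \eqref{conv1}--\eqref{conv2}. The last assertion of the theorem is contained in Proposition \ref{P-stat}.
\end{proof}

\section{Finite lifespan above the critical pressure}\label{S-life}
\begin{proof}[Proof of Theorem \ref{T2}]
If $P_\infty\le P_*$, Proposition \ref{P-stat} provides a regular stationary solution. With $u=0$, it is a global classical solution.

Let $P_\infty>P_*$, and suppose that no bound $T_*$ exists for some $E_0$. Then there are classical solutions on intervals $[0,T_j)$, with initial energies at most $E_0$ and with finite $T_j\to\infty$. By Proposition \ref{P-univ},
$$
\int_0^{T_j-2}D_j\,dt\le C,
$$
with $C$ independent of $j$. So for large $j$ there are times $2\le t_j<T_j-3$ such that
$$
\int_{t_j}^{t_j+1}D_j\,dt\le\frac C{T_j}\to0 .
$$
Proposition \ref{P-comp} then produces a solution of \eqref{S1}--\eqref{S2}. This contradicts Proposition \ref{P-stat}. Hence $T_*$ exists for every $E_0$, and in particular there is no global classical solution.
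\end{proof}

\begin{thebibliography}{99}
\bibitem{Bonnor} W. B. Bonnor, Boyle's law and gravitational instability, \emph{Mon. Not. R. Astron. Soc.} 116 (1956), 351--359.
\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, \emph{Adv. Differential Equations} 1 (1996), 73--90.
\bibitem{Cao} H. Cao, Expanding solutions to free boundary 3D spherically symmetric compressible Navier--Stokes--Poisson equations near the Lane--Emden stars, arXiv:2511.18339.
\bibitem{Ch} S. Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.
\bibitem{CLZ} G.-Q. Chen, L. Liu, S. Zhu, Development of implosions of solutions to the three-dimensional degenerate compressible Navier--Stokes equations, arXiv:2603.10141.
\bibitem{CLW} M. Cheng, Z. Lin, Y. Wang, Turning point principle for stability of viscous gaseous stars, arXiv:2301.07328.
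\bibitem{Ebert} R. Ebert, \"Uber die Verdichtung von H\,I-Gebieten, \emph{Z. Astrophys.} 37 (1955), 217--232.
\bibitem{FHL} J. Fan, X. Huang, M. Lei, Global existence of classical solutions for the multi-dimensional compressible Navier--Stokes--Poisson equations on solid balls for arbitrary spherically symmetric large initial data, arXiv:2604.08946.
\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.
\bibitem{GHJ1} Y. Guo, M. Had\v zi\'c, J. Jang, Continued gravitational collapse for Newtonian stars, \emph{Arch. Ration. Mech. Anal.} 239 (2021), 431--552.
\bibitem{GHJ2} Y. Guo, M. Had\v zi\'c, J. Jang, Larson--Penston self-similar gravitational collapse, \emph{Comm. Math. Phys.} 386 (2021), 1551--1601.
\bibitem{GHJS} Y. Guo, M. Had\v zi\'c, J. Jang, M. Schrecker, Gravitational collapse for polytropic gaseous stars: self-similar solutions, \emph{Arch. Ration. Mech. Anal.} 246 (2022), 957--1066.
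\bibitem{HM} Z. Hao, S. Miao, On nonlinear instability of liquid Lane--Emden stars, arXiv:2304.06217.
\bibitem{JT} J. Jang, I. Tice, Instability theory of the Navier--Stokes--Poisson equations, \emph{Anal. PDE} 6 (2013), 1121--1181.
\bibitem{KL} H. Kong, H.-L. Li, Free boundary value problem to 3D spherically symmetric compressible Navier--Stokes--Poisson equations, arXiv:1806.08889.
\bibitem{Lam} K. M. Lam, A turning point principle for liquid Lane--Emden stars, arXiv:2607.24530.
\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.
\bibitem{LPT} P.-L. Lions, B. Perthame, E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, \emph{Comm. Math. Phys.} 163 (1994), 415--431.
\bibitem{MV} A. Mellet, A. Vasseur, On the barotropic compressible Navier--Stokes equations, \emph{Comm. Partial Differential Equations} 32 (2007), 431--452.
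\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, J. Szeftel, On the implosion of a compressible fluid II: singularity formation, \emph{Ann. of Math.} 196 (2022), 779--889.
\bibitem{OT} T. Ogawa, Y. Tsutsumi, Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation, \emph{J. Differential Equations} 92 (1991), 317--330.
\bibitem{ZF} T. Zhang, D. Fang, Global behavior of spherically symmetric Navier--Stokes equations with density-dependent viscosity, \emph{J. Differential Equations} 236 (2007), 293--341.
\bibitem{ZD} A. A. Zlotnik, B. Ducomet, Stabilization rate and stability for viscous compressible barotropic symmetric flows with free boundary for a general mass force, \emph{Sb. Math.} 196 (2005), 1745--1799.
\end{thebibliography}
\end{document}
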